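# An Elementary Proof of the Capacity Formula for Doubly Correlated MIMO Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the determinant formula of Shin, Win, Lee, and Chiani for the characteristic function of the capacity of a multiple-input multiple-output (MIMO) Rayleigh-fading channel with correlation at both ends of the link. We write the capacity in terms of a fixed matrix plus independent rank-one terms, one for each antenna of the smaller array. Averaging over one such term acts on a determinant through a one-dimensional integral, and row operations then give the formula. The proof needs only calculus and linear algebra. It treats square and rectangular channels together and holds for every complex value of the transform variable.

## I. Introduction

The capacity of a fading MIMO link is a random variable whose distribution governs both the ergodic rate and the outage rate [1], [2]. Its characteristic function (CF) is a determinant when the fading is correlated at one end of the link [3]. Shin, Win, Lee, and Chiani [4, Theorem 1] proved that this remains true with correlation at both ends, and they obtained all cumulants of the capacity from their formula.

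The derivations known to us rest on integration over the unitary group. The one in [4] uses the density of a Gaussian matrix quadratic form, the Jacobian of the spectral decomposition, determinant formulas for two hypergeometric functions of matrix arguments, and a generalized Cauchy–Binet identity. Kiessling [5] reaches rectangular channels as a limit of square ones. Simon, Moustakas, and Marinelli [6] use character expansions, orthogonality of group representations, and Weyl's character formula. That method is developed further in [7].

In this paper we prove the formula without these tools. The argument has two parts.

- We add the antennas of the smaller array *one at a time*, starting from the inverse correlation matrix of the larger array. Each step is evaluated by one change of variables in a characteristic polynomial.
- We undo the resulting integrals with *first-order differential operators*. This is a row operation, and its determinant supplies the normalizing factors explicitly.

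No group integral, Wishart density, series expansion, or limit of coalescing eigenvalues is needed.

The rank-one step is not new. The eigenvalue density behind it appears in Forrester and Nagao [8, App. E] and Defosseux [9, Prop. 4.8]; see also [10], [11]. The change of variables that gives it goes back to Dixon and Anderson [12], [13]. The closest earlier work is that of Kuijlaars [14], who showed that a rank-one Gaussian update acts on a polynomial ensemble by convolution with an exponential. Our Lemma 2 is the adjoint form of his statement, and we prove it in full. Related formulas for a fixed matrix plus an invariant random matrix are obtained by group integrals in [15]. What we add is the reduction of the doubly correlated capacity to this step, and the row operation that produces the formula of [4]. We have not found this route in the literature.

Section II fixes the model, Section III states the result, and Section IV concludes. Two elementary identities are collected in Appendix A, and the proof is in Appendix B.

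We write $\dagger$ for the conjugate transpose, $\mathbf I_n$ for the identity matrix, $\jmath=\sqrt{-1}$, and $D=d/dt$. For $t>0$ and $\nu\in\mathbb C$, we set $t^\nu=e^{\nu\ln t}$. For $c=(c_1,\dots,c_r)$, we use both orderings of the Vandermonde determinant:

$$
\Delta(c)=\det[c_j^{\,i-1}]=\prod_{i<j}(c_j-c_i),\qquad
V(c)=\det[c_j^{\,r-i}]=\prod_{i<j}(c_i-c_j).
$$

## II. Preliminaries: Definitions and Models

### A. Complex Gaussian Matrices

A random vector or matrix is *standard Gaussian* if its entries are independent circularly symmetric complex Gaussian variables with mean zero and variance one. Its law is unchanged under multiplication by a fixed unitary matrix. The squared moduli of its entries are independent exponential variables with mean one.

### B. Channel Model and Capacity Random Variable

With $n_{\mathrm T}$ transmit and $n_{\mathrm R}$ receive antennas, the channel is $\mathbf H=\mathbf\Psi_{\mathrm R}^{1/2}\mathbf H_{\mathrm{uc}}\mathbf\Psi_{\mathrm T}^{1/2}$. Here $\mathbf H_{\mathrm{uc}}$ is an $n_{\mathrm R}\times n_{\mathrm T}$ standard Gaussian matrix, and the correlation matrices $\mathbf\Psi_{\mathrm R}$, $\mathbf\Psi_{\mathrm T}$ are positive definite. For signal-to-noise ratio $\eta>0$ and $\bar\eta=\eta/n_{\mathrm T}$, the capacity under equal power allocation is

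$$
C=\ln\det(\mathbf I_{n_{\mathrm R}}+\bar\eta\,\mathbf H\mathbf H^\dagger)=\ln\det(\mathbf I_{n_{\mathrm T}}+\bar\eta\,\mathbf H^\dagger\mathbf H).
\tag{1}
$$

Let $m=\min\{n_{\mathrm T},n_{\mathrm R}\}$, $n=\max\{n_{\mathrm T},n_{\mathrm R}\}$, and $d=n-m$. Let $\mathbf\Psi_{\mathrm S}$ be the $m\times m$ correlation matrix and $\mathbf\Psi_{\mathrm L}$ the $n\times n$ one, with $\mathbf\Psi_{\mathrm S}=\mathbf\Psi_{\mathrm R}$ if $m=n$. As in [4, Theorem 1], each has distinct eigenvalues, denoted by $\lambda_{\mathrm S,1}<\dots<\lambda_{\mathrm S,m}$ and $\lambda_{\mathrm L,1}<\dots<\lambda_{\mathrm L,n}$. Put

$$
a_k=\bar\eta\,\lambda_{\mathrm S,k},\qquad b_j=\lambda_{\mathrm L,j},\qquad \mathbf B=\operatorname{diag}(b_1,\dots,b_n).
$$

One of the two forms in (1) reads $e^C=\det(\mathbf I_n+\bar\eta\,\mathbf\Psi_{\mathrm L}^{1/2}\mathbf X\mathbf\Psi_{\mathrm S}\mathbf X^\dagger\mathbf\Psi_{\mathrm L}^{1/2})$, where $\mathbf X$ is $n\times m$ standard Gaussian. Diagonalize both correlation matrices and absorb the unitary factors into $\mathbf X$. If $\mathbf x_1,\dots,\mathbf x_m$ are the columns of the resulting standard Gaussian matrix, then

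$$
e^C=\det\mathbf B\,\det\Big(\mathbf B^{-1}+\sum_{k=1}^m a_k\mathbf x_k\mathbf x_k^\dagger\Big).
\tag{2}
$$

Since $e^C\ge1$ and $e^C$ is a polynomial in Gaussian variables, $e^{\nu C}$ is integrable for every $\nu\in\mathbb C$.

## III. Capacity Statistics

### A. Characteristic Function

**Theorem 1.** *Let $\mathbf\Lambda(\nu)$ be the $n\times n$ matrix with entries*

$$
\Lambda_{i,j}(\nu)=
\begin{cases}
b_j^{\,i-1}, & 1\le i\le d,\\[4pt]
\displaystyle b_j^{\,d-1}\int_0^\infty(1+a_{i-d}\,z)^{\nu+m-1}e^{-z/b_j}\,dz, & d<i\le n.
\end{cases}
\tag{3}
$$

*Then, for every $\nu\in\mathbb C$,*

$$
\Delta(a)\,\Delta(b)\prod_{\ell=1}^{m-1}(\nu+\ell)^{\ell}\;\mathbb E\{e^{\nu C}\}=\det\mathbf\Lambda(\nu).
\tag{4}
$$

*In particular, the CF of the capacity is*

$$
\mathbb E\{e^{\jmath\omega C}\}=K_{\mathrm{cor}}^{-1}\prod_{\ell=1}^{m-1}(\jmath\omega+\ell)^{-\ell}\,\det\mathbf\Lambda(\jmath\omega),\qquad\omega\in\mathbb R,
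\tag{5}
$$

*where $K_{\mathrm{cor}}=\Delta(a)\Delta(b)=\bar\eta^{\,m(m-1)/2}\Delta(\lambda_{\mathrm S})\Delta(\lambda_{\mathrm L})$.*

*Proof:* See Appendix B. ∎

Equation (5) is [4, Theorem 1], with the same constant and the same matrix. In [4, Table I], the entries in row $d+k$ of (3) are also written as $b_j^{\,d}\,{}_2F_0(1,-\nu-m+1;-a_kb_j)$.

### B. Cumulants

The entries of $\mathbf\Lambda(\nu)$ are entire functions of $\nu$, and (4) shows that $\det\mathbf\Lambda(0)>0$. We may therefore differentiate the logarithm of (4) near $\nu=0$. Since $(\ln\det\mathbf\Lambda)'=\operatorname{tr}(\mathbf\Lambda^{-1}\mathbf\Lambda')$, the $q$th cumulant of $C$ is

$$
\kappa_q=\frac{d^{q-1}}{d\nu^{q-1}}\operatorname{tr}\{\mathbf\Lambda^{-1}(\nu)\mathbf\Lambda'(\nu)\}\Big|_{\nu=0}+(-1)^q(q-1)!\sum_{\ell=1}^{m-1}\ell^{\,1-q}.
$$

This recovers [4, Theorem 3].

## IV. Conclusions

The CF of the doubly correlated capacity follows from $m$ applications of a rank-one identity and one row operation. The proof also explains the factors in (4). The factor $\Delta(b)$ comes from the spectrum of the starting matrix $\mathbf B^{-1}$. The factor $\Delta(a)$ is the determinant of a family of Lagrange polynomials. The product $\prod_\ell(\nu+\ell)^\ell$ comes from the successive derivatives of $t^{\nu+m-1}$.

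## Appendix A: Integral and Determinant Identities

Let $\mathcal F$ be the space of continuous functions $f:(0,\infty)\to\mathbb C$ that grow at most polynomially as $t\to\infty$. For $a>0$, define

$$
(T_af)(t)=\int_0^\infty f(t+au)\,e^{-u}\,du=\frac{e^{t/a}}{a}\int_t^\infty f(y)\,e^{-y/a}\,dy.
\tag{6}
$$

These operators map $\mathcal F$ into itself, and they commute with one another by Fubini's theorem. If $f$ is a linear combination of complex powers of $t$, integration by parts gives

$$
T_a(1-aD)f=f.
\tag{7}
$$

Next, for distinct numbers $c_1,\dots,c_r$, define the $r\times r$ matrix $\mathbf L(c)$ by either of the equivalent expansions

$$
\prod_{l\ne k}(t-c_l)=\sum_{i=1}^rL_{k,i}(c)\,t^{r-i},\qquad
\prod_{l\ne k}(1-c_ls)=\sum_{i=1}^rL_{k,i}(c)\,s^{i-1}.
\tag{8}
$$

The following fact is classical.

**Lemma 1.** $\det\mathbf L(c)=\Delta(c)$.

*Proof:* By (8), the product $\mathbf L(c)\,[c_j^{\,r-i}]_{i,j}$ is diagonal, with $k$th entry $\prod_{l\ne k}(c_k-c_l)$. Hence $\det\mathbf L(c)\,V(c)=\Delta(c)\,V(c)$. ∎

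## Appendix B: Proof of Theorem 1

We first average over a single antenna. Let $f=(f_1,\dots,f_n)\in\mathcal F^n$, and write $T_af=(T_af_1,\dots,T_af_n)$. For a positive definite $n\times n$ matrix $\mathbf M$ with distinct eigenvalues $\mu_1>\dots>\mu_n$, put

$$
[f](\mathbf M)=\frac{\det[f_i(\mu_j)]}{V(\mu)}.
$$

**Lemma 2.** *Let $\mathbf M$ be as above, let $a>0$, and let $\mathbf x\in\mathbb C^n$ be standard Gaussian. Then $\mathbf M+a\mathbf x\mathbf x^\dagger$ has distinct eigenvalues almost surely, and*

$$
\mathbb E\{[f](\mathbf M+a\mathbf x\mathbf x^\dagger)\}=[T_af](\mathbf M).
$$

*Proof:* By unitary invariance, we may take $\mathbf M=\operatorname{diag}(\mu_1,\dots,\mu_n)$. The variables $w_k=a|x_k|^2$ have joint density $a^{-n}e^{-\sum_kw_k/a}$ on $(0,\infty)^n$. Let $y_1\ge\dots\ge y_n$ be the eigenvalues of $\mathbf M+a\mathbf x\mathbf x^\dagger$. From $\det(\mathbf I_n-\mathbf u\mathbf v^\dagger)=1-\mathbf v^\dagger\mathbf u$, its characteristic polynomial is

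$$
\prod_j(t-y_j)=\prod_l(t-\mu_l)-\sum_kw_k\prod_{l\ne k}(t-\mu_l).
\tag{9}
$$

At $t=\mu_k$, the right side equals $-w_k\prod_{l\ne k}(\mu_k-\mu_l)$, which has sign $(-1)^k$. It is positive for large $t$. Therefore $y$ lies in the box

$$
\mathcal B=\{y:\ \mu_j<y_j<\mu_{j-1},\ 1\le j\le n\},\qquad\mu_0=\infty,
$$

and in particular the $y_j$ are distinct. Conversely, for $y\in\mathcal B$, Lagrange interpolation shows that (9) has the unique solution

$$
w_k=-\frac{\prod_j(\mu_k-y_j)}{\prod_{l\ne k}(\mu_k-\mu_l)}.
$$

This is positive, since the numerator has $k$ negative factors and the denominator has $k-1$. Thus $y\mapsto w$ is a smooth bijection from $\mathcal B$ onto $(0,\infty)^n$.

Differentiating (9) with respect to $y_j$ and comparing coefficients of $t$ gives

$$
\mathbf L(y)=[\partial w_k/\partial y_j]_{j,k}\;\mathbf L(\mu).
$$

By Lemma 1, the Jacobian is $\Delta(y)/\Delta(\mu)=V(y)/V(\mu)>0$. Taking traces gives $\sum_kw_k=\sum_j(y_j-\mu_j)$. When we change variables from $w$ to $y$, the factor $V(y)$ cancels the denominator of $[f]$, so

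$$
\begin{aligned}
\mathbb E\{[f](\mathbf M+a\mathbf x\mathbf x^\dagger)\}
&=\frac{\prod_j a^{-1}e^{\mu_j/a}}{V(\mu)}\int_{\mathcal B}\det\big[f_i(y_j)e^{-y_j/a}\big]\,dy\\
&=\frac{\prod_j a^{-1}e^{\mu_j/a}}{V(\mu)}\det\Big[\int_{\mu_j}^{\mu_{j-1}}f_i(t)e^{-t/a}\,dt\Big].
\end{aligned}
$$

The integrals converge absolutely because $f_i\in\mathcal F$ and $\mu_n>0$. The second equality holds because column $j$ depends only on $y_j$.

Now replace each column by the sum of itself and all preceding columns. This leaves the determinant unchanged and turns every upper limit into $\infty$. By (6), the result is $[T_af](\mathbf M)$. ∎

*Proof of Theorem 1:* Fix $\nu\in\mathbb C$, and put $p_i(t)=t^{\nu+n-i}$ for $1\le i\le n$ and $T=T_{a_1}\cdots T_{a_m}$.

*Step 1: Averaging.* Since $\det[p_i(\mu_j)]=V(\mu)\prod_j\mu_j^\nu$, we have $[p](\mathbf M)=(\det\mathbf M)^\nu$. Let

$$
\mathbf M_0=\mathbf B^{-1},\qquad \mathbf M_k=\mathbf M_{k-1}+a_k\mathbf x_k\mathbf x_k^\dagger .
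$$

The eigenvalues of $\mathbf M_0$ are $1/b_1>\dots>1/b_n$. By Lemma 2 and induction, every $\mathbf M_k$ has distinct eigenvalues almost surely. By (2), the integrable variable $e^{\nu C}$ equals $(\det\mathbf B)^\nu[p](\mathbf M_m)$. Integrating out $\mathbf x_m,\dots,\mathbf x_1$ in turn with Lemma 2 gives

$$
\mathbb E\{e^{\nu C}\}=(\det\mathbf B)^\nu\,[Tp](\mathbf B^{-1}).
$$

Since $V(1/b_1,\dots,1/b_n)=\Delta(b)\prod_jb_j^{1-n}$, this says that

$$
\Delta(b)\,\mathbb E\{e^{\nu C}\}=\det\big[b_j^{\,\nu+n-1}(Tp_i)(1/b_j)\big].
\tag{10}
$$

*Step 2: Row operation.* Define

$$
f_i=\prod_{l=1}^m(1-a_lD)\,p_i\quad(1\le i\le d),\qquad
f_{d+k}=\prod_{l\ne k}(1-a_lD)\,p_{d+1}\quad(1\le k\le m),
$$

where $p_{d+1}(t)=t^{\nu+m-1}$. By (7) and the commutativity of the operators $T_{a_l}$, we have $Tf_i=p_i$ for $i\le d$, and $Tf_{d+k}=T_{a_k}p_{d+1}$. Consequently,

$$
\begin{aligned}
b_j^{\,\nu+n-1}(Tf_i)(1/b_j)&=b_j^{\,i-1}\qquad(i\le d),\\
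b_j^{\,\nu+n-1}(Tf_{d+k})(1/b_j)&=b_j^{\,d}\int_0^\infty(1+a_kb_ju)^{\nu+m-1}e^{-u}\,du.
\end{aligned}
\tag{11}
$$

After the substitution $z=b_ju$, these are exactly the entries (3) of $\mathbf\Lambda(\nu)$.

It remains to express the $f_i$ in terms of the $p_r$. Differentiation sends $p_r$ to a multiple of $p_{r+1}$. For $i\le d$, the function $f_i$ is therefore $p_i$ plus a linear combination of $p_{i+1},\dots,p_{i+m}$, where $i+m\le n$. For the other rows, (8) gives

$$
f_{d+k}=\sum_{r=1}^mL_{k,r}(a)\,\gamma_r\,p_{d+r},\qquad
\gamma_r=\prod_{\ell=m-r+1}^{m-1}(\nu+\ell).
$$

Thus $f_i=\sum_{r=1}^nR_{i,r}\,p_r$, with

$$
\mathbf R=\begin{pmatrix}\mathbf U&*\\ \mathbf 0&\mathbf L(a)\operatorname{diag}(\gamma_1,\dots,\gamma_m)\end{pmatrix}.
$$

Here $\mathbf U$ is $d\times d$ and upper triangular with unit diagonal; it is absent if $d=0$. The factor $\nu+\ell$ occurs in exactly $\ell$ of the $\gamma_r$, so Lemma 1 gives

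$$
\det\mathbf R=\Delta(a)\prod_{\ell=1}^{m-1}(\nu+\ell)^\ell.
\tag{12}
$$

By (11) and the linearity of $T$, multiplying the matrix in (10) on the left by $\mathbf R$ yields $\mathbf\Lambda(\nu)$. Taking determinants and using (12) proves (4). For $\nu=\jmath\omega$, the number (12) is nonzero, and (5) follows. ∎

## References

[1] G. J. Foschini and M. J. Gans, "On limits of wireless communications in a fading environment when using multiple antennas," *Wireless Pers. Commun.*, vol. 6, 1998.

[2] İ. E. Telatar, "Capacity of multi-antenna Gaussian channels," *Eur. Trans. Telecommun.*, vol. 10, 1999.

[3] M. Chiani, M. Z. Win, and A. Zanella, "On the capacity of spatially correlated MIMO Rayleigh-fading channels," *IEEE Trans. Inf. Theory*, vol. 49, no. 10, 2003.

[4] H. Shin, M. Z. Win, J. H. Lee, and M. Chiani, "On the capacity of doubly correlated MIMO channels," *IEEE Trans. Wireless Commun.*, vol. 5, no. 8, 2006; arXiv:cs/0509075.

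[5] M. Kiessling, "Unifying analysis of ergodic MIMO capacity in correlated Rayleigh fading environments," *Eur. Trans. Telecommun.*, vol. 16, 2005.

[6] S. H. Simon, A. L. Moustakas, and L. Marinelli, "Capacity and character expansions: Moment-generating function and other exact results for MIMO correlated channels," *IEEE Trans. Inf. Theory*, vol. 52, no. 12, 2006; arXiv:cs/0509080.

[7] A. Ghaderipoor, C. Tellambura, and A. Paulraj, "On the application of character expansions for MIMO capacity analysis," *IEEE Trans. Inf. Theory*, vol. 58, no. 5, 2012.

[8] P. J. Forrester and T. Nagao, "Determinantal correlations for classical projection processes," *J. Stat. Mech.*, P08011, 2011.

[9] M. Defosseux, "Orbit measures, random matrix theory and interlaced determinantal processes," *Ann. Inst. Henri Poincaré Probab. Stat.*, vol. 46, 2010.

[10] P. J. Forrester and E. M. Rains, "Interpretations of some parameter dependent generalizations of classical matrix ensembles," *Probab. Theory Relat. Fields*, vol. 131, 2005.

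[11] A. B. Dieker and J. Warren, "On the largest-eigenvalue process for generalized Wishart random matrices," *ALEA*, vol. 6, 2009; arXiv:0812.1504.

[12] A. L. Dixon, "Generalisation of Legendre's formula $KE'-(K-E)K'=\tfrac12\pi$," *Proc. London Math. Soc.* (2), vol. 3, 1905.

[13] G. W. Anderson, "A short proof of Selberg's generalized beta formula," *Forum Math.*, vol. 3, 1991.

[14] A. B. J. Kuijlaars, "Transformations of polynomial ensembles," *Contemp. Math.*, vol. 661, 2016; arXiv:1501.05506.

[15] M. Kieburg, "Additive matrix convolutions of Pólya ensembles and polynomial ensembles," arXiv:1710.09481, 2017.
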